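# Exact Symmergence and Naturally-Coupled Dark Sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmergence turns the ultraviolet cutoff of a quantum field theory into affine curvature and predicts a dark sector that need not couple to the Standard Model. In its existing formulations, the gauge symmetries broken by the cutoff are restored only up to a remainder of order $M_{Pl}^{-2}$. We show that this remainder gives massless gauge bosons a longitudinal ghost in the presence of an oscillating dark scalar. We then remove it. If the affine connection has the geodesics and the volume element of the metric, its curvature can still reproduce the cutoff in flat spacetime, while gauge symmetries are restored exactly, even off shell, with no new parameter. We prove that no other regular, Lorentz-covariant linear class of connections restores them exactly. The gravitational sector is then exactly metric $R+R^2$ gravity, and we bound its effect on the Higgs mass for an arbitrarily heavy dark sector.

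## 1. Introduction

The Standard Model (SM) describes collider data very well, but it accounts for neither dark matter nor gravity. Physics beyond the SM (BSM) is therefore needed, and its SM-neutral part is called the dark sector (DS). At the renormalizable level the DS can reach the SM through the Higgs, hypercharge and neutrino portals. With a portal coupling $\lambda$, a BSM mass $M_{BSM}$ and an ultraviolet (UV) cutoff $\Lambda$, loops shift the Higgs mass by [1,2]

$$
\delta m_h^2=c_h\Lambda^2+c_{hBSM}\,\lambda^2M_{BSM}^2\log\frac{M_{BSM}^2}{\Lambda^2}.\tag{1}
$$

The same cutoff gives each gauge boson a squared mass proportional to $\Lambda^2$, which breaks color and electric charge explicitly.

Demir's *symmergence* [1,3,4], an extension of Sakharov's induced gravity [5], treats these problems together. It replaces $\Lambda^2g_{\mu\nu}$ by the Ricci tensor of an independent symmetric connection. The power-law corrections become a gravitational action, and the Planck scale $M_{Pl}$ becomes a supertrace of squared masses. New fields are needed to saturate the supertrace, but nothing forces them to couple to the SM. The DS can thus be *naturally coupled*,

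$$
\lambda\lesssim m_h^2/M_{BSM}^2 ,\tag{2}
$$

in which case neither term in (1) destabilizes the electroweak scale.

The principle behind the mechanism is the restoration of gauge symmetry, and this has been achieved only approximately. In [1] a gauge-breaking remainder of order $M_{Pl}^{-2}$ survives. It survives also in the later formulations [6,7]. Bostan, Karahan and Sargın [8] expanded the action to this order before discarding the remainder. Studies of inflation [8,9] and of black holes, including recent ones [10,11], use the $R+R^2$ action left after it is dropped.

One cannot remove the remainder by identifying the connection with the Levi-Civita connection. The curvature of the latter vanishes in flat spacetime, so it cannot stand for the cutoff [1]. What is needed is a class of connections which

$$
\text{contains a member with Ricci tensor }\Lambda^2\eta_{\mu\nu}\text{ when the metric is flat, and}\tag{3}
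$$

$$
\text{leaves an exactly gauge-invariant action when the connection is eliminated.}\tag{4}
$$

The symmetric connections satisfy (3) but not (4). The Levi-Civita connection satisfies (4) but not (3). In the present work we construct a class that satisfies both, and we show that it contains every regular linear class that does.

In Sec. 2 we show why the remainder cannot be neglected, construct the new class, and prove exactness and uniqueness. (The action is that of [1,6,7], and the geometric tools are standard [12,13].)

In Sec. 3 we derive the consequences for the naturally-coupled DS.

In Sec. 4 we conclude and describe what remains open.

## 2. Inertial Connection: A Necessity for Exact QFT-GR Concord

The starting point is the effective action of a quantum field theory (QFT) in flat spacetime, with signature $(+,-,-,-)$. It reads [1]

$$
S(\eta,\Lambda)=S_{\rm QFT}(\eta,\psi)+\int d^4x\left\{-c_\varnothing\Lambda^4-4F_0\Lambda^2+\Lambda^2\eta_{\mu\nu}X^{\mu\nu}\right\},\tag{5}
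$$

where $S_{\rm QFT}$ contains the classical action and the logarithmic corrections. The scalars $\phi$ and gauge fields $V_\mu$ enter the power-law terms through

$$
F_0=\frac12M_{Pl}^2+\frac14\sum_\phi c_\phi\phi^2,\qquad X^{\mu\nu}=\sum_Vc_V\,{\rm Tr}\,[V^\mu V^\nu].\tag{6}
$$

Here $c_\varnothing$, $c_\phi$ and $c_V$ are loop factors, and $M_{Pl}^2={\rm str}[m^2]/64\pi^2$ at one loop. Symmergence carries (5) into curved spacetime as

$$
S(g,\Gamma)=S_{\rm QFT}(g,\psi)+\int d^4x\sqrt{-g}\left\{-F_0\,\mathbb R-\frac{c_\varnothing}{16}\mathbb R^2+X^{\mu\nu}\Delta_{\mu\nu}\right\},\qquad \Delta_{\mu\nu}=\mathbb R_{\mu\nu}(\Gamma)-R_{\mu\nu}(g).\tag{7}
$$

In this action $\mathbb R=g^{\mu\nu}\mathbb R_{\mu\nu}$, and $\mathbb R_{\mu\nu}$ is the symmetric part of

$$
\partial_\lambda\Gamma^\lambda_{\nu\mu}-\partial_\nu\Gamma^\lambda_{\lambda\mu}+\Gamma^\lambda_{\lambda\rho}\Gamma^\rho_{\nu\mu}-\Gamma^\lambda_{\nu\rho}\Gamma^\rho_{\lambda\mu}.
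$$

The first lower index of $\Gamma$ is the derivative index. We write ${}^g\Gamma$ for the Levi-Civita connection and $\nabla$ for its covariant derivative. For $g_{\mu\nu}=\eta_{\mu\nu}$ and $\mathbb R_{\mu\nu}=\Lambda^2\eta_{\mu\nu}$ the action (7) returns to (5), which is the reason for condition (3).

We keep the three working assumptions of [1]:

1. $S_{\rm QFT}$ and $F_0$ are gauge invariant, so that all gauge breaking resides in $X^{\mu\nu}$. (See [6,14] for the regularization.)
2. Matter couples to ${}^g\Gamma$, and $\Gamma$ enters only through its curvature.
3. The action (7) is an effective action, to be extremized and not quantized again.

An auxiliary scalar $F$ puts the braces in (7) into the form

$$
\mathcal L=-FR(g)+\frac{4}{c_\varnothing}(F-F_0)^2-Q^{\mu\nu}\Delta_{\mu\nu},\qquad Q^{\mu\nu}=Fg^{\mu\nu}-X^{\mu\nu}.\tag{8}
$$

Its equation of motion, $F=F_0+c_\varnothing\mathbb R/8$, gives back (7). If $c_\varnothing=0$, one omits the second term and sets $F=F_0$. The tensor $Q^{\mu\nu}$ is the disformal metric of [1].

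Let us first see what the remainder does when $\Gamma$ is symmetric. At $V_\mu=0$ the action is of Palatini type, and $\Gamma$ is the Levi-Civita connection of $e^{2\omega}g_{\mu\nu}$ with $e^{2\omega}=2F/M_{Pl}^2$ [15]. Hence, with no expansion in $1/M_{Pl}$,

$$
\Delta_{\mu\nu}=-2\nabla_\mu\nabla_\nu\omega-g_{\mu\nu}\Box\omega+2\nabla_\mu\omega\nabla_\nu\omega-2g_{\mu\nu}(\nabla\omega)^2 .\tag{9}
$$

This vanishes when $F$ is constant. Otherwise it acts in general as a mass tensor for the gauge fields.

Take a massless Abelian field with $X^{\mu\nu}=\frac12c_VV^\mu V^\nu$, on a neutral homogeneous background $g_{\mu\nu}=a^2(\tau)\eta_{\mu\nu}$. The other fields respond to $V_\mu$ only at second order, so its quadratic Lagrangian is

$$
\sqrt{-g}\,\mathcal L_V=\frac12(V_i'-\partial_iV_0)^2-\frac14V_{ij}^2+\frac12\mu_0^2V_0^2-\frac12\mu_s^2V_i^2,\tag{10}
$$

$$
\mu_0^2=-3c_V\omega'',\qquad \mu_s^2=-c_V\Big(\omega''+4\frac{a'}{a}\omega'+2\omega'^2\Big),\tag{11}
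$$

where a prime denotes $d/d\tau$. For a longitudinal mode $V_i=\partial_i\chi$ of wavenumber $k$, the constraint gives $V_0=k^2\chi'/(k^2+\mu_0^2)$, and (10) becomes

$$
\frac12\,\frac{k^2\mu_0^2}{k^2+\mu_0^2}\,|\chi'|^2-\frac12k^2\mu_s^2|\chi|^2 .\tag{12}
$$

When $\mu_0^2<0$, every mode with $k^2>|\mu_0^2|$ is a ghost. This is the criterion found by Himmetoglu, Contaldi and Peloso for non-minimally coupled vectors [16]. Between two consecutive turning points of $F$, the function $\omega'$ leaves zero and returns to it, so $\omega''$ takes both signs. The ghost therefore appears for either sign of $c_V$.

Such backgrounds are ordinary ones. For a real dark scalar with potential $U$, the trace of the metric equation is

$$
2F_0\,\mathbb R=(\nabla\phi)^2-4U .\tag{13}
$$

For $U=m^2\phi^2/2$ and small oscillations $\phi\simeq\phi_0\cos mt$, the oscillating part of $F$ is then, at leading order in the amplitude,

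$$
F_{\rm osc}=\frac{\phi_0^2}{8}\left(c_\phi-\frac{3c_\varnothing m^2}{2M_{Pl}^2}\right)\cos 2mt .\tag{14}
$$

Unless the bracket happens to vanish, coherent scalar dark matter produces a ghost in the linearized gauge sector in each cycle. No portal coupling is needed. A large $M_{Pl}$ reduces the size of the kinetic term in (12) but does not change its sign.

To find the origin of the remainder, write a general connection as $\Gamma={}^g\Gamma+C$. Then

$$
\Delta_{\mu\nu}=\nabla_\lambda P^\lambda_{\mu\nu}+N_{\mu\nu},\tag{15}
$$

where, with $C_\nu=C^\lambda_{\lambda\nu}$,

$$
P^\lambda_{\mu\nu}=C^\lambda_{(\mu\nu)}-\delta^\lambda_{(\mu}C_{\nu)},\qquad
N_{\mu\nu}=C_\rho C^\rho_{(\mu\nu)}-\frac12\left(C^\lambda_{\mu\rho}C^\rho_{\lambda\nu}+C^\lambda_{\nu\rho}C^\rho_{\lambda\mu}\right).\tag{16}
$$

The first term of (15), integrated by parts in (8), makes $\nabla Q$ a source for $C$ and drives $\Gamma$ away from ${}^g\Gamma$. The second term supplies no source, yet it can be nonzero in flat spacetime. This suggests keeping only the connections with $P=0$.

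These are easily found. The projective shift $C^\lambda_{\mu\nu}\to C^\lambda_{\mu\nu}+\xi_\mu\delta^\lambda_\nu$ changes only the antisymmetric part of the Ricci tensor, so it drops out of (7). From now on we use it to set $C^\lambda_{\mu\lambda}=0$. Then $P^\lambda_{\lambda\nu}=-2C_\nu$, and $P=0$ is equivalent to $C^\lambda_{(\mu\nu)}=0$. We arrive at

$$
\Gamma^\lambda_{\mu\nu}={}^g\Gamma^\lambda_{\mu\nu}+T^\lambda_{\mu\nu},\qquad T^\lambda_{\mu\nu}=-T^\lambda_{\nu\mu},\qquad T^\lambda_{\mu\lambda}=0 .\tag{17}
$$

The first condition on $T$ says that $\Gamma$ has the geodesics of the metric. The second says that it preserves the metric volume element. We call such connections *inertial*. They have twenty free components. In terms of the matrices $(T_\mu)^\lambda{}_\rho=T^\lambda_{\mu\rho}$, equation (15) reduces to

$$
\Delta_{\mu\nu}={\rm tr}\,(T_\mu T_\nu).\tag{18}
$$

Traceless torsion goes back to the Einstein–Straus theory [17], and the metric-compatible case of (17) is Cartan's skew torsion [18]. What is new here is their use for (3) and (4).

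The inertial connections satisfy (3). Take $g_{\mu\nu}=\eta_{\mu\nu}$ and the constant tensor whose only independent nonzero components are

$$
T^k_{ij}=b\,\epsilon_{ijk},\qquad T^1_{01}=-T^2_{02}=b,\qquad b=\Lambda/\sqrt2 .\tag{19}
$$

The row $\lambda=0$ of every $T_\mu$ vanishes, so all traces come from the spatial blocks. The block of $T_0$ is ${\rm diag}(b,-b,0)$, and the block of $T_i$ is antisymmetric. Thus ${\rm tr}\,T_\mu=0$, as (17) requires. Moreover ${\rm tr}\,T_0^2=2b^2$, ${\rm tr}(T_0T_i)=0$ and ${\rm tr}(T_iT_j)=-2b^2\delta_{ij}$, so that

$$
\mathbb R_{\mu\nu}=\Lambda^2\eta_{\mu\nu}.\tag{20}
$$

On this configuration (7) equals the flat spacetime action (5), anomalous gauge boson masses included.

They also satisfy (4). The action (8) contains $T$ only in the algebraic term $q=Q^{\mu\nu}T^\lambda_{\mu\rho}T^\rho_{\nu\lambda}$, so $T=0$ always solves the connection equation. Suppose that $Q^{\mu\nu}$ is invertible, as is assumed in [1], and use it in this paragraph to move indices. Then $q=T_{\lambda\mu\rho}T^{\rho\mu\lambda}$ and

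$$
\delta q=\delta T_{\lambda\mu\rho}\left(T^{\rho\mu\lambda}-T^{\mu\rho\lambda}\right).\tag{21}
$$

The bracket is antisymmetric in $\mu\rho$. It is also traceless, so it is orthogonal to the pure-trace variations that (17) excludes. Stationarity therefore makes the bracket vanish. But a tensor symmetric in its first two indices and antisymmetric in its last two is zero. The unique solution is

$$
\Gamma={}^g\Gamma,\qquad \mathbb R_{\mu\nu}(\Gamma)=R_{\mu\nu}(g),\tag{22}
$$

however the other fields vary in spacetime.

The conditions (17) on $T$ do not involve the metric, and $q$ is quadratic in $T$. Hence $q$ contributes nothing to the other field equations at $T=0$. After eliminating $F$, they are the equations of

$$
\boxed{\;S_{\rm QFT\cup GR}=S_{\rm QFT}(g,\psi)+\int d^4x\sqrt{-g}\left\{-\frac12M_{Pl}^2R-\frac14\sum_\phi c_\phi\phi^2R-\frac{c_\varnothing}{16}R^2\right\}\;}\tag{23}
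$$

with no remainder. This is the concord between the QFT and general relativity (GR) that [1] obtains up to $\mathcal O(M_{Pl}^{-2})$. The derivation used nothing about $X^{\mu\nu}$ except its symmetry. It holds for any gauge group, and at any loop order at which the effective action has the form (5).

In fact, gauge symmetry holds even away from the extremum. Suppose that the eigenvalues of $X^\mu{}_\nu/F$ are smaller than one in modulus, as they are for sub-Planckian fields. The binomial series then defines an invertible matrix $E=(1-X/F)^{1/2}$, and $Q^{\alpha\beta}=Fg^{\mu\nu}E^\alpha{}_\mu E^\beta{}_\nu$. Introduce

$$
\widehat T^\lambda_{\mu\nu}=(E^{-1})^\lambda{}_\rho\,T^\rho_{\alpha\beta}\,E^\alpha{}_\mu E^\beta{}_\nu .\tag{24}
$$

This change of variables is algebraic and invertible, and it preserves both conditions in (17). Since $\widehat T_\mu=E^\alpha{}_\mu\,E^{-1}T_\alpha E$, the Lagrangian (8) becomes

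$$
\mathcal L=-FR(g)+\frac4{c_\varnothing}(F-F_0)^2-Fg^{\mu\nu}\,{\rm tr}\,(\widehat T_\mu\widehat T_\nu).\tag{25}
$$

The gauge fields have disappeared from it. The full action is therefore invariant under gauge transformations that act as usual on matter and leave $g$, $F$ and $\widehat T$ fixed. No field equation has been used. The coefficients $c_V$ of the anomalous masses are redundant parameters.

It remains to ask whether some other class could do the same. By a *linear class* we mean the connections whose tensor $C$, in an orthonormal frame, lies in a fixed $O(1,3)$-invariant subspace $W$. We call the class *regular* if the quadratic form $n(C)=g^{\mu\nu}N_{\mu\nu}$ is nondegenerate on $W$. This just means that the connection equation determines $C$ uniquely at $X=0$. The symmetric, metric-compatible and unrestricted connections are all regular linear classes.

For such a class, the connection enters (8), up to a divergence, through

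$$
\mathcal L_C=\nabla_\lambda Q^{\mu\nu}P^\lambda_{\mu\nu}(C)-Q^{\mu\nu}N_{\mu\nu}(C).\tag{26}
$$

Condition (4) means that eliminating $C$ from (26) leaves a gauge-invariant action for arbitrary $g$ and $F$. Assume that it holds, and that some Abelian field has $c_V\neq0$, as hypercharge does [1]. It suffices to take a flat metric and to switch on only this field. Invariance under $V_\mu\to V_\mu+\partial_\mu\pi$ must then hold at each order in $V$. We proceed in three steps.

1. **Splitting of the class.** Let $W_0$ be the subspace of $W$ on which $P=0$. The tensors (17) form two real irreducible representations, of dimensions 4 and 16. These are orthogonal under the invariant form $n$, which is nondegenerate on their sum by (21). So $n$ is nondegenerate on each of them, and hence on $W_0$. We may therefore write $W=W_0\oplus W_1$ orthogonally, with $n$ nondegenerate and $P$ injective on $W_1$. The goal is to show that $W_1=0$.

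2. **Order $V^2$.** Let $C^{(0)}$ be the solution at $V=0$. By stationarity, the term of order $V^2$ is $\int X^{\mu\nu}\Delta_{\mu\nu}(C^{(0)})$. It is gauge invariant only if $\Delta_{\mu\nu}(C^{(0)})=0$. Now $C^{(0)}$ is linear and covariant in $f_\mu=\partial_\mu\ln F$, so that
$$
P^\lambda_{\mu\nu}(C^{(0)})=p_1\delta^\lambda_{(\mu}f_{\nu)}+p_2\,g_{\mu\nu}f^\lambda
$$
with constants $p_1$ and $p_2$. The part of $\Delta_{\mu\nu}$ linear in $f$ is $p_1\partial_\mu f_\nu+p_2g_{\mu\nu}\partial_\lambda f^\lambda$, which forces $p_1=p_2=0$. Since the source in (26) vanishes on $W_0$, the solution $C^{(0)}$ lies in $W_1$, where $P$ is injective. Thus $C^{(0)}=0$, and gradients of $F$ do not source $C$ at all.

3. **Order $V^4$.** The only source left is $J_{\lambda\mu\nu}=\partial_\lambda X_{\mu\nu}$. It defines the linear form $\ell_J(C)=J_\lambda{}^{\mu\nu}P^\lambda_{\mu\nu}(C)$ on $W$. Elimination of $C$ gives the quartic term $B(J)/4F$, with $B(J)=n^{-1}(\ell_J,\ell_J)$. Lorentz invariance implies
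$$
B(J)=b_1J_{\lambda\mu\nu}J^{\lambda\mu\nu}+b_2J_{\lambda\mu\nu}J^{\mu\lambda\nu}+b_3u^2+b_4\,u\cdot w+b_5w^2,\tag{27}
$$
where $u_\nu=J^\lambda{}_{\lambda\nu}$ and $w_\lambda=J_{\lambda\mu}{}^\mu$. Because $F$ is arbitrary, $B$ must be gauge invariant point by point. A gauge transformation can set $V_\mu$, and hence $J$, to zero at any one point. Therefore $B$ vanishes on $J_{\lambda\mu\nu}=V_\mu Z_{\lambda\nu}+V_\nu Z_{\lambda\mu}$ for every vector $V$ and every matrix $Z$.

   Take $V_\mu=(1,0,0,0)$. For spatial traceless $Z$ one has $u=w=0$ and $B=2b_1Z_{ij}Z_{ij}+b_2Z_{ij}Z_{ji}$. Symmetric and antisymmetric $Z$ then give $b_1=b_2=0$. For general $Z$, the components $w_\lambda=2Z_{\lambda0}$, $u_i=Z_{0i}$ and $u_0=Z_{00}+Z^\lambda{}_\lambda$ are independent, so $b_3=b_4=b_5=0$.

   Thus $B$ vanishes for all $J$. As $P$ is injective on $W_1$, every linear form on $W_1$ is some $\ell_J$. The inverse of a nondegenerate form on $W_1$ can vanish identically only if $W_1=0$.

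The converse follows from (18), since for $W=W_0$ the connection has no source. We have proved that, up to projective shifts,

$$
\text{a regular linear class satisfies (4) if and only if all its members are inertial.}\tag{28}
$$

This explains why the familiar choices fail. The only torsion-free inertial connection is ${}^g\Gamma$. A metric-compatible one has $T^\lambda_{\mu\nu}=\epsilon^\lambda{}_{\mu\nu\rho}S^\rho$, so that $S^\mu T_\mu=0$ and (18) is a singular matrix. Neither can give (20). Conditions (3) and (4) together thus require both torsion and non-metricity to be allowed, although both vanish on the solution (22).

## 3. Naturally-Coupled Dark Sector

The inertial connection changes none of the loop factors. The sum rule for $M_{Pl}^2$ still calls for a BSM sector, and that sector still need not interact with the SM. The division of the DS made in [1], into *dark* particles with portal couplings and *black* particles without them, carries over. What changes is listed in Table 1.

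**Table 1.** The action (7) with the two classes of connections, for invertible $Q^{\mu\nu}$.

| | Symmetric [1,6,7] | Inertial |
|---|---|---|
| Reproduces the flat action (5) | yes | yes |
| Gauge breaking after eliminating $\Gamma$ | $\mathcal O(M_{Pl}^{-2})$ | none |
| Massless gauge field in an oscillating DS | longitudinal ghost | two transverse modes |
| Scalaron from the $\Lambda^4$ term | absent | present |

The first change concerns the portals. With a symmetric connection, (9) produces at leading order the interaction

$$
-\frac1{M_{Pl}^2}X^{\mu\nu}\left(2\nabla_\mu\nabla_\nu+g_{\mu\nu}\Box\right)F .\tag{29}
$$

Since $F$ depends on the DS fields, this is a fourth portal. It breaks gauge symmetry, it is not controlled by (2), and it is open even to black particles. With the inertial connection it is absent to all orders. The gauge field equations are those of $S_{\rm QFT}$ in every background, and the ghost (12) does not exist.

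The second change concerns the scalaron, the scalar of $R+R^2$ gravity [19], which is itself an SM singlet. Write the scalar part of $S_{\rm QFT}$ with canonical real fields $\phi_a$ and a loop-corrected potential $U$. Consider a flat vacuum, $U=\partial_aU=0$, which presupposes that the cosmological constant has been tuned. The measured Planck mass is given by $\bar M^2=2F_0(\langle\phi\rangle)$. The standard substitution [15]

$$
\tilde g_{\mu\nu}=\frac{2F}{\bar M^2}\,g_{\mu\nu},\qquad F=\frac{\bar M^2}{2}\,e^{\sqrt{2/3}\,s/\bar M}
$$

brings (8) at $T=0$, together with the scalar matter action, to

$$
\tilde{\mathcal L}=-\frac{\bar M^2}{2}\tilde R+\frac12(\partial s)^2+\frac{\bar M^2}{4F}(\partial\phi_a)^2-\frac{\bar M^4}{4F^2}\left[U-\frac4{c_\varnothing}(F-F_0)^2\right].\tag{30}
$$

The scalaron $s$ propagates, with mass parameter

$$
m_s^2=-\frac{4\bar M^2}{3c_\varnothing}.\tag{31}
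$$

We take $c_\varnothing<0$, so that it is not a tachyon.

For a symmetric connection the outcome is different. By (9), the term $-Fg^{\mu\nu}\Delta_{\mu\nu}$ equals $-3(\nabla F)^2/2F$ up to a divergence. It is formally of order $M_{Pl}^{-2}$, yet it becomes $-\frac12(\partial s)^2$ in (30) and cancels the kinetic term. This is the known absence of a scalaron in Palatini $f(R)$ gravity, which persists for general connections [15,20]. In empty space, (13) makes $\mathbb R$ and $F$ constant, and hence $R$ is constant too.

The scalaron inflation of [8,9] and the variable-curvature vacuum geometries of [10,11] therefore do not follow from (7) with a symmetric connection. With the inertial connection, the field equations used in those studies follow from (7) exactly.

A propagating scalaron mixes with the Higgs boson and with every dark scalar that contributes to $F_0$ through an expectation value. One must check that it does not carry the dark scale into the Higgs mass. The mixing is of the known Higgs–scalaron type [21]. Choose the $\phi_a$ to diagonalize the Hessian of $U$, with eigenvalues $m_a^2$, and omit the Goldstone directions, along which $F_0$ is constant. The quadratic potential in (30) is

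$$
\frac12\sum_am_a^2\,\delta\phi_a^2+\frac12m_s^2\Big(s-\sum_a\theta_a\delta\phi_a\Big)^2,\qquad \theta_a=\frac{\sqrt6\,\partial_aF_0}{\bar M}.\tag{32}
$$

With $y=s-\sum_a\theta_a\delta\phi_a$, a mode of squared mass $x$ obeys $xs=m_s^2y$ and $(m_a^2-x)\delta\phi_a=m_s^2\theta_ay$. Substituting these into the definition of $y$ and separating the Higgs boson $h$ gives

$$
\frac{\theta_h^2\,x}{m_h^2-x}=1-\varepsilon(x),\qquad \varepsilon(x)=\frac{x}{m_s^2}+\sum_{a\ne h}\frac{\theta_a^2\,x}{m_a^2-x}.\tag{33}
$$

Let the DS be heavy, in the sense that $m_a>m_h$ for $a\neq h$ and $\varepsilon_h\equiv\varepsilon(m_h^2)<1$. If $\theta_h=0$, the Higgs mass is unshifted. Otherwise, as $x$ runs from $0$ to $m_h^2$, the left side of (33) rises from zero to infinity, while the right side falls from $1$ to $1-\varepsilon_h$. There is exactly one root $x=m_{h,\rm phys}^2$ in this range, and it satisfies

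$$
\theta_h^2\;\le\;\frac{m_h^2}{m_{h,\rm phys}^2}-1\;\le\;\frac{\theta_h^2}{1-\varepsilon_h}.\tag{34}
$$

No expansion in the dark expectation values has been made, and they may be Planckian. If $U$ does not mix the Higgs boson with the dark scalars, then

$$
\theta_h^2=\frac{3c_h^2v^2}{2\bar M^2}\simeq1.5\times10^{-32}\,c_h^2 ,\tag{35}
$$

where $v=246$ GeV and $c_h$ is the Higgs value of $c_\phi$.

The curvature sector thus changes the Higgs mass only by a tiny factor, and at fixed $\theta_a$ the bound (34) tightens as the DS gets heavier. Under the assumptions of Sec. 2, the portal loops in (1) are the only additive contribution of a heavy DS to the Higgs mass, and (2) keeps them small.

## 4. Conclusion and Future Prospects

We have shown that symmergence can be made exact. The remainder left by a symmetric connection is not harmless: it produces a ghost in oscillating dark backgrounds, and it cancels the scalaron. The inertial connections (17) satisfy both (3) and (4). They reproduce the flat spacetime effective action, lead to (23) with no remainder, and make the action gauge invariant off shell. By (28), they contain every regular linear class that restores gauge symmetry exactly. The resulting dark sector has no gauge-breaking portal, and its mixing with the Higgs boson through curvature obeys (34).

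These results rest on the postulates of symmergence, including the replacement of the cutoff by curvature, which we have not derived. The uniqueness statement concerns the action (7) and regular linear classes, and it does not cover other actions or nonlinear constraints. Three further questions are open.

First, the connection equation has solutions with singular $Q^{\mu\nu}$. The configuration (19) with $\phi=V_\mu=0$ and $\Lambda^2=-M_{Pl}^2/c_\varnothing$ has $Q^{\mu\nu}=0$, and it realizes the cutoff branch discussed in [7]. Whether a dynamical transition connects this branch to (22) is not known.

Second, the vacuum energy from the logarithmic corrections must still be tuned, as in [1].

Third, the metric and the scalaron have been treated classically. Their loops would give additive corrections to the Higgs mass of the kind found in quadratic gravity [22], and (34) does not include them. The gauge-invariant form (25) provides a starting point for computing these corrections.
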